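\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\begin{document}

\title{\bf Ill-posedness of the one-dimensional Zakharov system for Schr\"odinger data below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 1D Zakharov system is known to be globally well-posed in $L^2\times H^{-1/2}\times H^{-3/2}$. We prove that $L^2$ cannot be replaced by $H^k$ for any $k<0$, whatever the regularity of the wave data. The solution map has no continuous extension, even as a map into distributions, and smooth solutions with the same limiting data can have different limits. The same holds in the Fourier--Lebesgue spaces $\widehat{H^{k,p}}$ for $k<\frac12-\frac1p$, and this bound is optimal for $\frac{12}7<p\le2$. The proof uses an infinite chain of decay instabilities, which carries a perturbation from arbitrarily high frequency to a fixed frequency in bounded time.
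\end{abstract}

\section{Introduction and main results}
We study the Cauchy problem
\begin{equation}\label{Z}
iu_t+u_{xx}=nu,\qquad n_{tt}-n_{xx}=(|u|^2)_{xx},\qquad (u,n,n_t)(0)=(u_0,n_0,n_1)
\end{equation}
on the line, with complex $u$ and real $n$. This is Zakharov's model \cite{Z} for Langmuir waves. If $n_1$ is a derivative, we may write $n=n_++n_-$ and $n_t=-\partial_x(n_+-n_-)$ with real $n_\pm$, and obtain
\begin{equation}\label{Z1}
iu_t+u_{xx}=(n_++n_-)u,\qquad (\partial_t\pm\partial_x)n_\pm=\mp\tfrac12\partial_x|u|^2 .
\end{equation}
The mass $\|u\|_2^2$ and the energy $\int |u_x|^2+n|u|^2+n_+^2+n_-^2$ are conserved, and smooth solutions are global.

Ginibre, Tsutsumi and Velo \cite{GTV} proved local well-posedness in $H^k\times H^l\times H^{l-1}$ for $-\frac12<k-l\le1$ and $2k\ge l+\frac12\ge0$. Sanwal \cite{S} widened the range of $k-l$. At the lowest point $(k,l)=(0,-\frac12)$ the solutions are global, by Colliander, Holmer and Tzirakis \cite{CHT}. This point is far above the pair $(-1,-\frac32)$ suggested by scaling. Pecher \cite{P} moved towards that pair by using the spaces $\widehat{H^{k,p}}$, $1<p\le2$, with norm $\|\langle\xi\rangle^k\hat u\|_{L^{p'}}$. They equal $H^k$ for $p=2$, and for $p<2$ he reached negative values of $k$.

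It is natural to ask whether the restriction $k\ge0$ in the Sobolev scale is only a limitation of the contraction method. For the cubic Schr\"odinger equation, the subsonic limit of (\ref{Z}), this is so: Harrop-Griffiths, Killip and Vi\c san \cite{HKV} proved that it is well-posed in $H^k$ for every $k>-\frac12$. Our main result shows that the Zakharov system behaves differently.

\begin{theorem}\label{main}
Let $1<p\le2$, $k<\frac12-\frac1p$, $l\in{\bf R}$ and $0<T\le1$. There are $C^\infty$ data $(u_0,n_0,n_1)$, of arbitrarily small norm in $\widehat{H^{k,p}}\times\widehat{H^{l,p}}\times\widehat{H^{l-1,p}}$, with the following properties.
\begin{enumerate}
\item There are two sequences of $C_0^\infty$ data, both converging to $(u_0,n_0,n_1)$ in this space, and a function $\phi\in C_0^\infty((0,T)\times{\bf R})$, such that the corresponding smooth solutions satisfy
$$\liminf_{J\to\infty}\Big|\iint(u^{J,1}-u^{J,0})\,\bar\phi\,dx\,dt\Big|>0 .$$
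\item Along a subsequence these solutions converge to two different distributional solutions $(u,n)\in L^\infty((0,T),H^1_{loc}\times H^{1/2}_{loc})$ of (\ref{Z}), both with data $(u_0,n_0,n_1)$.
\end{enumerate}
\end{theorem}

\begin{Cor}\label{cor}
There exists $l$ such that (\ref{Z}) is locally well-posed in $H^k\times H^l\times H^{l-1}$ if and only if $k\ge0$. For $k<0$ and any $l$, the solution map for smooth data has no continuous extension from a neighbourhood of zero into ${\cal D}'((0,T)\times{\bf R})$.
\end{Cor}
This follows from the case $p=2$ of the theorem and from \cite{GTV}.

We describe the mechanism. A Schr\"odinger wave packet with frequency $N$, amplitude $N^{\epsilon-1/2}$ and length about $N^{1-\epsilon}$ is small in the spaces of the theorem. We call it a \emph{pump}. It amplifies a wave of frequency $1-N$, the \emph{seed}, at the exponential rate $N^\epsilon$, and produces a sound wave in the process. So in a short time it gains any prescribed power of $N$.

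Our data contain pumps with frequencies $N_1\ll N_2\ll\dots$, placed far apart. A very fast and weak packet, the \emph{probe}, crosses the $j$-th pump and records in its phase whether sound has been produced. It then meets a weak pair of sound waves, the \emph{gate}, which turns this phase into a seed for the pump $j-1$. In this way one bit of information descends from level $J$ to level $1$, in a time bounded independently of $J$. The two sequences of data differ only by the seed of level $J$.

After it has been read, a pump may become fully unstable, and we do not follow it. We show instead that it is too far away to disturb the lower levels.

Section 2 relates the theorem to the literature. Section 3 contains two estimates for the nonlinear flow, Section 4 the approximate solutions, and Section 5 the proof of Theorem \ref{main}.

\medskip
\noindent{\bf Notation.} For $S=(u,n_+,n_-)$ let $\LL S$ and $Q(S,S)$ be the left and right sides of (\ref{Z1}), with $Q$ symmetric and real bilinear. The error of $S$ is $\RR(S)=\LL S-Q(S,S)$. Thus
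$$\RR(S+S')=\RR(S)+\RR(S')-2Q(S,S').$$
The spaces $X^{k,b}$ and $X_\pm^{l,b}$ carry the weights $\langle\xi\rangle^k\langle\tau+\xi^2\rangle^b$ and $\langle\xi\rangle^l\langle\tau\pm\xi\rangle^b$. For a Fourier weight $m(\xi)$ we denote by $\|S\|_m$, $\|S\|_{X_m}$ and $\|S\|_{\NN_m}$ the norms of $m(D)S$ in
$$L^2\times H^{-\frac12}\times H^{-\frac12},\qquad X^{0,b}\times X_+^{-\frac12,b}\times X_-^{-\frac12,b}\quad\mbox{with } b=\tfrac9{16}\mbox{ and } b=-\tfrac38,$$
respectively. We omit the index when $m=\langle\xi\rangle$, and we write $X(I)$, $\NN(I)$ for the restrictions to a time interval. A triple is $O(\mu)$ if $\sup_t\|\cdot\|\lesssim\mu$. Smooth means $C^\infty$ in time with values in $H^\infty$, except for the limiting data. The letter $C$ denotes absolute constants. Implicit constants may depend on all fixed parameters, but not on the level $j$ or on $N_1$.

\section{Comparison with earlier results}
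\begin{itemize}
\item For $p=2$, Holmer \cite{H} proved norm inflation when $k\le0$ and $l>-\frac12$. He also showed that the solution map is not $C^2$ when $l<-\frac12$. Biagioni and Linares \cite{BL} disproved uniform continuity for $k<0$ and $l\le-\frac32$. The last two results do not exclude well-posedness, as the cubic Schr\"odinger equation shows. Grube \cite{Gr} extended norm inflation to all $k<0$ outside the region
$$\max(-\tfrac32,-2-k)\le l\le k-\tfrac12 .$$
This region has the point $(0,-\frac12)$ as a corner, and it was left open there. Theorem \ref{main} settles it, and treats all $k<0$ by one argument.

\item For $\frac{12}7<p<2$ the choice $k=\frac12-\frac1p$, $l=-\frac1p$ satisfies the hypotheses of \cite[Theorem 1.2]{P}, with $b=\frac23$ and $b_1$ slightly below $\frac34$. So for $\frac{12}7<p\le2$ the number $\frac12-\frac1p$ is exactly the lowest Schr\"odinger regularity at which well-posedness is possible. For $p=\frac{12}7$ it equals $-\frac1{12}$, the value approached in \cite{P}.

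\item The idea that errors travel from arbitrarily small scales to large scales in finite time is due to Lorenz \cite{L}. Cascades through lacunary frequencies were used to prove non-uniqueness by Palasek \cite{Pa} for a dyadic model, and by Coiculescu and Palasek \cite{CP} for the Navier--Stokes equations. The decay instability is classical, see \cite{Z}. We use geometric optics as in \cite{JMR}, and approximate solutions of high order as in Grenier \cite{G}. Step 1 of Proposition \ref{remove} is an almost conservation argument, close to \cite{CS}.

\item We do not claim norm inflation, nor that the two limits in Theorem \ref{main} belong to $C^0([0,T],H^k)$. The theorem says nothing about $k\ge0$, $l<-\frac12$.
\end{itemize}

\section{Nonlinear estimates}
We use the following cases of \cite[Lemmas 4.3 and 4.4]{GTV}; see also \cite[Propositions 3.1 and 3.3]{P} with $p=2$.
\begin{lemma}\label{bil}
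We have
\begin{align*}
\|nu\|_{X^{k,-3/8}}&\lesssim\|n\|_{X_\pm^{l,9/16}}\|u\|_{X^{k,9/16}}&&\mbox{for }(k,l)=(0,-\tfrac12),\ (\tfrac14,-\tfrac12),\\
\|\partial_x(u_1\bar u_2)\|_{X_\pm^{l,-3/8}}&\lesssim\|u_1\|_{X^{k,9/16}}\|u_2\|_{X^{k,9/16}}&&\mbox{for }(k,l)=(0,-\tfrac12),\ (\tfrac14,0).
\end{align*}
\end{lemma}
The norms depend only on the moduli of Fourier transforms, so multipliers may be estimated pointwise. In particular, if $m\ge1$ is even, increasing in $|\xi|$, and satisfies $m(2\xi)\lesssim m(\xi)$, then
\begin{equation}\label{tame}
\|Q(S,S')\|_{\NN_m}\lesssim\|S\|_{X_m}\|S'\|_{X_1}+\|S\|_{X_1}\|S'\|_{X_m}.
\end{equation}
If $\LL w=F+F'$ on $I=[\tau,\tau']$ with $|I|\le1$, the standard linear estimate reads
\begin{equation}\label{lin}
\|w\|_{X_m(I)}\lesssim\|w(\tau)\|_m+|I|^{\frac1{16}}\|F\|_{\NN_m(I)}+|I|^{\frac{15}{16}}\sup_I\|F'\|_m .
\end{equation}
The Duhamel integral of $F$ is bounded in $\sup_I\|\cdot\|_m$ by a constant times $|I|^{1/8}\|F\|_{\NN_m(I)}$.

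These facts give the usual local theory. If $\|S(\tau)\|_1\le B$, $\|\RR(S)\|_{\NN_1}\le1\le B$ and $|I|\ll B^{-16}$, then
$$\|S\|_{X_m(I)}\lesssim\|S(\tau)\|_m+\|\RR(S)\|_{\NN_m(I)} .$$
If these hypotheses hold for $S$ and $S'$ in the norms with weight $\langle\xi\rangle$, then
\begin{equation}\label{stab}
\|S-S'\|_{X(I)}\lesssim\|(S-S')(\tau)\|+\|\RR(S)-\RR(S')\|_{\NN(I)} .
\end{equation}

Our first estimate bounds the growth of an arbitrary perturbation of a pump. The exact exponential rate is essential. Fix $0<\epsilon\le\frac1{100}$, let $N$ be large, and put
\begin{equation}\label{par}
\gamma=N^\epsilon,\qquad q=2N-1,\qquad a=\gamma\sqrt{2/q},\qquad L=N/\gamma .
\end{equation}
Let $0\le\chi\le1$ have bounded derivatives and support of length $O(\log N)$. For $d\in{\bf R}$ set
$$P=\Big(a\chi\big(\tfrac{x-d-2Nt}L\big)e^{i(Nx-N^2t)},0,0\Big),\qquad m_N=\max\Big(1,\frac{|\xi|}{10N}\Big).$$

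\begin{prop}\label{growth}
Let $I_i=[\tau_i,\tau_{i+1}]$ be $O(\log N)$ consecutive intervals of length at most $1/\gamma$. Suppose that $\|Z-P\|_{X_{m_N}(I_i)}\lesssim\gamma^{1/64}$ for all $i$. Let $w=S-Z$ and $f=\RR(S)-\RR(Z)$. Then
$$\|w\|_{X(I_i)}\le N^2\Big(e^{\gamma(\tau_i-\tau_0)}\|w(\tau_0)\|+\sum_{r\le i}e^{\gamma(\tau_i-\tau_r)}\|f\|_{\NN(I_r)}\Big),$$
as long as the right side is at most $1$.
\end{prop}
{\bf Proof:} We work with $m=m_N$, for which $m\le\langle\xi\rangle\lesssim Nm$. By continuity we may assume $\|w\|_{X_m(I_i)}\le1$.

Let $P'$ arise from $P$ by smoothly cutting off the envelope to frequencies at most $1$. Then $P-P'$ is smaller than any power of $N$, and $|P'|\le a(1+N^{-1})$. Also, $P'$ is a superposition of plane waves $e^{i((N+\vartheta)x-(N^2+2N\vartheta)t)}$, $|\vartheta|\le1$, with total mass $O(a\log N)$.

Let $\xi$ be the frequency of the wave component in $2Q(P',w)$. This is the input in the first equation and the output in the other two. Split $2Q(P',w)=A_1w+A_2w$ according to whether $|\xi|\le q':=2N+N^{1/2}$ or not.

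In $A_2$, for each plane wave, the two modulations differ by $\xi(\xi+2N+2\vartheta\mp1)+\vartheta^2$. This has modulus $\gtrsim N^{-1/2}\xi^2$. Hence the norm of $A_2:X_m\to\NN_m$ is at most a constant times
$$a\log N\sup_{|\xi|>q'}|\xi|^{\frac12}(N^{-\frac12}\xi^2)^{-\frac38}\le1 .$$

The operator $A_1$ only involves frequencies where $m=1$, and it is bounded with norm $O(\gamma)$. Let $w=(v,r_+,r_-)$ solve $\LL w=A_1w$, and let $r_\pm'$ be the part of $r_\pm$ with $|\xi|\le q'$. Then
$$\frac d{dt}\|w\|_m^2=-2\int(r_+'+r_-')\,{\rm Im}(\bar P'v)+2\int\partial_x\langle D\rangle^{-1}(r_+'-r_-')\,{\rm Re}(\bar P'v).$$
By the Cauchy--Schwarz inequality and the parallelogram law this is at most
$$2\sqrt2\,\|P'\|_\infty\|v\|_2\big(\|r_+'\|_2^2+\|r_-'\|_2^2\big)^{\frac12}\le\sqrt{2\langle q'\rangle}\,\|P'\|_\infty\|w\|_m^2=:2\gamma'\|w\|_m^2 ,$$
where $\gamma'\le\gamma(1+O(N^{-1/2}))$.

The actual equation is $\LL w=A_1w+F$ with $F=A_2w+2Q(Z-P',w)+Q(w,w)+f$. On $I_i$, (\ref{tame}) and (\ref{lin}) give
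$$\|F\|_{\NN_m}\lesssim\gamma^{\frac1{64}}\|w\|_{X_m}+\|f\|_{\NN_m},\qquad \|w\|_{X_m}\lesssim\gamma^{\frac1{16}}\sup\|w\|_m+\gamma^{-\frac1{16}}\|F\|_{\NN_m}.$$
Subtract from $w$ the free Duhamel integral of $F$, and apply the energy inequality to the rest. For $t\in I_i$ we obtain
$$\|w(t)\|_m\le e^{\gamma'(t-\tau_i)}\|w(\tau_i)\|_m+O\big(\gamma^{-\frac3{64}}\sup_{I_i}\|w\|_m+\|f\|_{\NN_m(I_i)}\big).$$
Since there are only $O(\log N)$ intervals, iteration gives the claim. \hfill$\Box$

\medskip
The second estimate removes a distant part of a solution, however unstable that part is. Let $\chi_d$ be a cutoff at scale $d$, equal to $0$ for $x\le d/3$ and to $1$ for $x\ge2d/3$. Let $P_{\le R}$ be a smooth projection to $|\xi|\le R$, equal to the identity on $|\xi|\le R/2$.

\begin{prop}\label{remove}
There are absolute constants $\alpha_0,C_0$ with the following property. Let $\alpha\ge\alpha_0$, $K_0>0$, $N$ large, $\eta=N^\alpha$, $R=\eta^{1/2}$ and $\eta/N\le d\le\eta$. To each smooth $Y$ on $I_*=[\tau,\tau']\subset[0,1]$ one can assign a smooth $V$, supported in $x\ge d/3$, such that $V(t)$ depends only on $Y|_{[\tau,t]}$ and the following holds.

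Suppose $Y(\tau)=Y_1+Y_2$, where $Y_1=0$ on $[\frac d4,\frac{3d}4]$, $\|Y_1\|_{\langle\xi\rangle^r}\lesssim_rN^{2r+2}$ for all $r\ge0$, and
$$\|Y_2\|+\|\RR(Y)\|_{\NN(I_*)}\le\mu,\qquad\eta^{-K_0}\le\mu\le\eta^{-C_0}.$$
Then $Y=O(N^{C_0})$, $\|V(\tau)-1_{x\ge d/2}Y_1\|\lesssim\|Y_2\|+\eta^{-K_0}$, and
$$\|\RR(Y-V)\|_{\NN(I_*)}+\sup_t\|V-\chi_dP_{\le R}Y\|\lesssim\eta^{C_0}\mu .$$
\end{prop}
{\bf Proof:} {\bf Step 1: high frequencies.} Assume for the moment that $Y$ is bounded by $B=N^C\ge N^2$ in $H^1\times L^2\times L^2$. Put $\rho=B^{72}$, and take $\alpha_0$ so large that $\rho^2\le R$. For $r\ge1$ let $m$ be a smooth weight as in (\ref{tame}), with $|m'|\lesssim m/|\xi|$, such that
$$m=1\ \ (|\xi|\le\rho),\qquad m\sim(|\xi|/\rho)^r\ \ (\rho\le|\xi|\le R),\qquad m\sim(R/\rho)^r|\xi|/R\ \ (|\xi|\ge R).$$
Let $\mathsf M=m^2-1$. On an interval $I$ of length $cB^{-16}$ the local theory bounds $Y$ by $B$ in $X_{\langle\xi\rangle^{1/2}}$. We claim that $Q(Y,Y)$ changes $\|Y\|_m^2-\|Y\|_1^2$ on $I$ by
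\begin{equation}\label{inc}
O\big(\rho^{-1/4}B\|Y\|_{X_m(I)}^2\big).
\end{equation}
Let $\xi_1,\xi_2$ be the two Schr\"odinger frequencies, with $|\xi_2|\le|\xi_1|$, and let $\xi=\xi_1-\xi_2$.

Since $n$ is real, the Schr\"odinger part has the multiplier $\mathsf M(\xi_1)-\mathsf M(\xi_2)$, and $|\xi_1|\ge\rho$ on its support. If $|\xi|\le|\xi_1|/4$, the multiplier is $\lesssim(|\xi|/\rho)^{1/2}m(\xi_1)m(\xi_2)$, and we use Lemma \ref{bil} with $(0,-\frac12)$. Otherwise it is $\lesssim\rho^{-1/4}\langle\xi_1\rangle^{1/4}m(\xi_1)m(\xi)$, and we use $(\frac14,-\frac12)$.

In the wave part $|\xi|\ge\rho$. If $|\xi_2|\ge|\xi_1|/4$, then $m(\xi)\lesssim\rho^{-1/2}m(\xi_1)\langle\xi_2\rangle^{1/2}$, and we use $(0,-\frac12)$. Otherwise $\langle\xi\rangle^{-1/2}m(\xi)\lesssim\rho^{-1/4}\langle\xi_1\rangle^{-1/4}m(\xi_1)$, and we use $(\frac14,0)$. Sharp time cutoffs are harmless, because $\frac38<\frac12$. This proves (\ref{inc}).

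We sum over the $O(B^{16})$ intervals and add the contribution of $\RR(Y)$. As $\rho^{-1/4}B^{17}=B^{-1}$, the terms (\ref{inc}) can be absorbed. Hence
\begin{equation}\label{high}
\|Y\|_{X_m(I)}\lesssim N^C\big(1+(R/\rho)^r\mu\big).
\end{equation}
The same argument with $m\sim\max(1,|\xi|/\rho)$ gives $Y=O(N^C)$. By (\ref{stab}), on intervals of length $N^{-C}$ the function $Y$ is within $O(\mu)$ of an exact solution. So mass and energy change by $O(N^C\mu)\le1$ on $I_*$. They control the norm in $H^1\times L^2\times L^2$ polynomially, and a continuity argument justifies the assumption.

Finally, take $r\ge4K_0$ in (\ref{high}). Then the part of $Y$ with $|\xi|\ge R/8$ has norm $O(\eta^C\mu)$ in $X(I)$.

{\bf Step 2: the gap.} By Step 1 and (\ref{tame}), $\RR(P_{\le R}Y)$ has norm $O(\eta^C\mu)$ in $\NN$. Let $\Xi$ be its Duhamel integral from $\tau$, and put
$$Y'=P_{\le R}Y-\Xi,\qquad V=\chi_dY' .$$
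Then $Y'$ has frequencies at most $2R$, and $\|Y-Y'\|_{X(I)}\lesssim\eta^C\mu$. By Bernstein's inequality,
$$\RR(Y')=Q(P_{\le R}Y,P_{\le R}Y)-Q(Y',Y')=O(\eta^C\mu).$$

Let $u$ be the Schr\"odinger component of $Y'$. Choose finitely many cutoffs $\varrho_i$ at scale $d$, supported well inside $[\frac d4,\frac{3d}4]$ and equal to $1$ on $[0.3d,0.7d]$. We require $\varrho_i=1$ within distance $cd$ of the support of $\varrho_{i+1}$. The potential is real, so
$$\frac d{dt}\|\varrho_{i+1}u\|_2\lesssim\|\varrho_{i+1}'u_x\|_2+\|\varrho_{i+1}''u\|_2+\eta^C\mu\lesssim\frac Rd\|\varrho_iu\|_2+\eta^C\mu .$$
In the last step we wrote $u_x$ as the convolution of $u$ with a Schwartz kernel at scale $1/R$. Initially $\|\varrho_iu\|_2\lesssim\mu$, and $R/d\le\eta^{-1/4}$. After $O(K_0)$ steps we find that $u$ has size $\eta^C\mu$ in $L^2(0.3d,0.7d)$.

The wave components travel with speed one, so they obey the same bound on a slightly smaller interval. By the frequency localization, so do the first few derivatives of $Y'$. Thus $\RR(V)$ and $Q(V,(1-\chi_d)Y')$ are $O(\eta^C\mu)$. Also $\|V\|_{X(I)}\lesssim\eta^C$, by (\ref{lin}). Now
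$$\RR(Y-V)=\RR(Y)-\RR(V)+2Q\big(V,(1-\chi_d)Y'\big)+2Q(V,Y-Y'),$$
and (\ref{tame}) bounds the last term. The statements about $V$ follow from its definition. \hfill$\Box$

\section{Approximate solutions}
We fix constants in the order
$$\epsilon,\ \alpha,\ \beta_1,\ \beta_2,\ M,\ \sigma,\ K,\ N_1 .$$
Here $\epsilon\le\frac1{100}$ and $\epsilon<\frac12-\frac1p-k$. Each of the others is large in terms of $l$, $T$ and the preceding ones. Put $C_1=C_0+1$ and
$$N_{j+1}=N_j^\sigma,\quad\eta_j=N_j^\alpha,\quad d_j=\eta_j/\gamma_j,\quad g_j=\eta_{j+1}^{-\beta_1},\quad\delta_j=\eta_{j+1}^{-\beta_2},$$
with $\gamma_j,q_j,a_j,L_j$ as in (\ref{par}). Define $s_j\sim\log N_j$ and two times by
$$\delta_je^{s_j}=a_jN_j^{-1/4},\qquad t_{j-1}=s_j/\gamma_j,\qquad t_j'=(s_j-4-M\log\log N_j)/\gamma_j .$$
Thus $t_j\ll t_j'<t_{j-1}$, and $t_0<T$. Level $j$ will be active on $[t_j,t_{j-1}]$. We usually omit the index $j$, and write $+$ and $-$ for the indices $j+1$ and $j-1$ of the parameters. By the choice of $\sigma$ and $K$,
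\begin{equation}\label{order}
\eta_-^C\le\gamma^{\frac1{64}},\qquad N_+^{-\epsilon/5}\le\delta_-\eta^{-C_1-1},\qquad N^{-K}\le\delta\eta_+^{-C_1-1}.
\end{equation}
We call a quantity \emph{negligible} if it is $O(N^{-K})$.

Let $\zeta=1-N$, and determine $A,B$ by $A+B=\eta_++\zeta$ and $B-A=\eta_+^2-\zeta^2$. We use the phases
\begin{gather*}
\theta_P=Nx-N^2t,\qquad\theta_S=q(x-t),\qquad\theta_D=\zeta x-\zeta^2t,\\
\theta_a=A(x-t),\qquad\theta_b=B(x+t).
\end{gather*}
They satisfy the two resonance relations
\begin{equation}\label{res}
\theta_P=\theta_D+\theta_S,\qquad\theta_D=(-\eta_+x-\eta_+^2t)+\theta_a+\theta_b .
\end{equation}
Put $s=\gamma t$ and $y=(x-d)/L$. Let $0\le\chi\le1$ be equal to $1$ on $[-5s_j,0]$ and supported in $[-5s_j-1,1]$, with uniformly bounded derivatives. Fix a nonzero $\psi\in C_0^\infty(2,3)$ with $\psi\ge0$. We define the following data of level $j$:
\begin{align*}
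\mbox{pump:}&\quad\big(a\chi(y)e^{iNx},\,0,\,0\big),\\
\mbox{seed:}&\quad\big(\delta\psi(y)^2e^{i\zeta x},\,0,\,0\big),\\
\mbox{gate:}&\quad\big(0,\,2g\psi(y)\cos Ax,\,2g\psi(y)\cos Bx\big).
\end{align*}
Throughout, $\lambda\in\{0,1\}$.

\begin{prop}\label{amp}
On $[0,t_{j-1}]$ there are smooth $Z^0,Z^1,H$, supported in $|x-d|\le N$, whose initial values are the pump, the seed and the gate, with the following properties.
\begin{enumerate}
\item[(a)] $\RR(Z^0)$, $\RR(Z^0+Z^1)$ and $\RR(Z^0+H)$ are negligible.
\item[(b)] $\|H\|_X\lesssim g\eta_+^C$, and $H$ is a free wave for $s\le\frac18$. If $t\in I$ and $|I|\le1/\gamma$, then
$$\|Z^1\|_{X(I)}+\|\partial_tZ^1(t)\|\lesssim N^C\delta e^{\gamma t},\qquad\|Z^0+\lambda Z^1-P\|_{X_{m_N}(I)}\le1 .$$
Each derivative of $Z^0+\lambda Z^1$ costs at most a factor $O(N^2)$.
\item[(c)] Let $s_j-s=O(\log\log N)$. The $u$-component of $Z^1$ has $L^2$ norm at least $N^{-1}$. The $n$-component of $Z^0+\lambda Z^1$ satisfies
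$$\int n^2dx=\lambda\,\mathsf e(s)+O(\gamma N^{\frac13}),\qquad\frac1{\log N}\lesssim\frac{\mathsf e(s)}{\gamma N^{1/2}e^{2(s-s_j)}}\lesssim1 .$$
\end{enumerate}
\end{prop}
{\bf Proof:} We look for finite sums
$$u=a\sum w_\theta(s,y)e^{i\theta},\qquad n_\pm=\gamma\sum\nu_{\pm,\theta}(s,y)e^{i\theta},$$
where $\theta=\kappa x-\Omega t$ and $\nu_{\pm,-\theta}=\bar\nu_{\pm,\theta}$. With $\Delta=\Omega-\kappa^2$, the system (\ref{Z1}) becomes
\begin{align}
\Big(\frac\Delta\gamma+i\partial_s+\frac{2i\kappa}N\partial_y+\frac\gamma{N^2}\partial_y^2\Big)w_\theta&=\big((\nu_++\nu_-)w\big)_\theta,\label{w}\\
\Big(\frac{i(\pm\kappa-\Omega)}\gamma+\partial_s\pm\frac1N\partial_y\Big)\nu_{\pm,\theta}&=\mp\frac1q\Big(i\kappa+\frac\gamma N\partial_y\Big)(|w|^2)_\theta .\label{nu}
\end{align}
In this proof an amplitude is $O(W)$ if each of its $(s,y)$-derivatives is bounded by $W$ times a power of $\log N$. Put $\omega=a^{-1}\delta e^s\le N^{-1/4}$.

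{\bf Step 1: the principal system.} Let $b_1,b_2$ solve
\begin{equation}\label{b}
\Big(\partial_s+\frac{2\zeta}N\partial_y\Big)b_1=\chi(y-2s)b_2,\qquad\Big(\partial_s+\frac1N\partial_y\Big)b_2=\chi(y-2s)b_1,
\end{equation}
with data $(\psi^2,0)$. Both functions are nonnegative and supported in $[2-2s,3+s/N]$. Since $\chi\le1$, their $L^2$ and $L^\infty$ norms are $\lesssim e^s$. Derivatives falling on $\chi$ cost only powers of $s$. The same bounds hold for the inhomogeneous system with sources $O(e^s)$, up to powers of $\log N$.

For $2\le s\le s_j$ we have $\chi(y-2s)=1$ on the support. Hence $\frac d{ds}\int(b_1\pm b_2)=\pm\int(b_1\pm b_2)$, and so $\int b_i\gtrsim e^s$ for $s\ge3$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{blow}
e^{2s}/s\lesssim\|b_i(s)\|_{L^2_y}^2\lesssim e^{2s}\qquad(3\le s\le s_j).
\end{equation}

{\bf Step 2: the phases.} We carry out three constructions. In the last two we correct the error $\RR(Z^0+\cdot\,)-\RR(Z^0)$.
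\begin{itemize}
\item For $Z^0$ the phases are $\theta_P$ for $u$ and $0$ for $n_\pm$. We start from $w_{\theta_P}=\chi(y-2s)$ and put $W=1$.
\item For $Z^1$ they are $\theta_P+r\theta_S$ and $r\theta_S$. We start from $(w_{\theta_D},\bar\nu_{+,\theta_S})=a^{-1}\delta\,(b_1,ib_2)$ and put $W=\omega$.
\item For $H$ they are $\theta_P+r\theta_a+r'\theta_b$ and $r\theta_a+r'\theta_b$. We start from the free wave and put $W=g$.
\end{itemize}
The integers $r,r'$ remain bounded. We call an amplitude resonant if the constant term of its operator in (\ref{w}) or (\ref{nu}) vanishes.

For $\theta_P+r\theta_S$ we have $\Delta=-r(r+1)q^2$. For $\theta_P+r\theta_a+r'\theta_b$ we have $|\Delta|\sim\kappa^2\sim\eta_+^4$ if $r\ne r'$. If $r=r'\notin\{0,-1\}$, then $|\Delta|\sim\eta_+^2$. If $r=r'=-1$, then $\Delta=q(2\eta_++1-q)$. So only $w_{\theta_P}$ and $w_{\theta_D}$ are resonant, and $|\Delta|\gtrsim N(N+|\kappa|)$ in all other cases.

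The resonant wave amplitudes are $\nu_{+,r\theta_S}$, $\nu_{+,r\theta_a}$ and $\nu_{-,r'\theta_b}$, including the zero modes. For the others, $|\pm\kappa-\Omega|\gtrsim N$.

{\bf Step 3: the iteration.} Suppose that all errors in (\ref{w}), (\ref{nu}) are $O(\varrho W)$. We remove them in the following order, always with zero data at $s=0$:
\begin{enumerate}
\item[(i)] for $\nu_{\pm,0}$, by integration along characteristics;
\item[(ii)] for $w_{\theta_P}$, by inverting $i(\partial_s+2\partial_y)$;
\item[(iii)] for $(w_{\theta_D},\bar\nu_{+,\theta_S})$, by the inhomogeneous form of (\ref{b}), and for the other resonant wave amplitudes by integration along characteristics;
\item[(iv)] for the nonresonant amplitudes, by dividing the error by the constant term.
\end{enumerate}
The corrections in (i)--(iii) are $O(\varrho W)$. Those in (iv) are smaller, by the factor $\gamma/N$ for $\nu$ and by the factor $\gamma/(N(N+|\kappa|))$ for $w$. The latter factor compensates $\kappa/q$ in (\ref{nu}).

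A term created by a correction is of one of two kinds. Either it is $O(\varrho W)$ and lies in an equation later in the list, or it contains one of the small factors $\gamma/N$, $\omega$, $g\eta_+^2$. So one round replaces $\varrho$ by $N^{-1/5}\varrho$. The starting values have errors $O(W)$ in the nonresonant equations and $O(N^{-1/5}W)$ in the others. After one application of (iv) we may therefore begin with $\varrho=N^{-1/5}$. Finitely many rounds give (a).

All operations are local or transport with speed at most $2$ in $y$. This gives the supports. For $s\le\frac18$ the pump does not meet the seed or the gate. So no nonresonant amplitudes occur at these times, and $H$ needs no correction. In particular the initial values are as stated.

{\bf Step 4: the bounds.} The amplitudes of $Z^1$ differ from their starting values by $O(N^{-1/5}\omega)$. In $Z^0$ and $Z^1$ we have $\nu_{\pm,0}=O(\gamma N^{-2})$, by (\ref{nu}), and the correction to $w_{\theta_P}$ in $Z^0$ has the same size. Since $aL^{1/2}\sim\gamma^{1/2}\sim\gamma(L/N)^{1/2}$, both $Z^0+\lambda Z^1-P$ and its image under $\LL$ are $\lesssim\gamma^2N^{-1/4}$ in $\|\cdot\|_{m_N}$. Now (b) follows from (\ref{lin}). Part (c) follows from (\ref{blow}), with
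$$\mathsf e(s)=2\gamma^2La^{-2}\delta^2\|b_2(s)\|_{L^2_y}^2 ,$$
because products with a nonzero phase have negligible integrals. \hfill$\Box$

\medskip
We turn to the probe of level $j\ge2$; level $1$ has none. Put $v=2\eta$ and $z=t+x/v$. Fix a nonzero $F_0\in C_0^\infty(0,1)$ with $F_0\ge0$, and define
$$F(z)=\sum_{r=0}^M(-1)^r\binom MrF_0(\gamma z-s_j+2+r\log\log N).$$
This is a finite difference. Hence $F=(\gamma^{-1}\partial_z)^M\tilde F$, where $\tilde F$ has compact support and its derivatives with respect to $\gamma z$ are bounded by powers of $\log N$. The strip $\{z\in{\rm supp}\,F\}$ lies in $4d\le x\le\eta$ for $0\le t\le t_j'$, and in $-2\eta\le x\le-2d$ for $t_{j-1}\le t\le1$.

By Proposition \ref{amp}(c), the term $r=0$ dominates in
$$\Theta=\int F(z)\,\mathsf e(\gamma z-\tfrac12)\,dz,\qquad\mbox{so that}\quad N^{1/2}/\log N\lesssim\Theta\lesssim N^{1/2}.$$
The amplitude of the probe is $h=\eta^7g_-^{-2}\delta_-/\Theta$. By the choice of $\beta_1$ and $\beta_2$,
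\begin{equation}\label{h}
h\le g_-,\qquad\eta^C(h^2+g_-^3h)\le\delta_-\eta^{-C_1-1}.
\end{equation}

The probe itself is defined by the next proposition. Assume that the probes of lower levels are already defined. Let $H_0$ be the free wave whose data are the gate of level $j-1$. Consider the sum of all other pumps, gates and probes of levels below $j$. It is supported in $[0,N]$, and its norm with weight $\langle\xi\rangle^r$ is $\lesssim\eta_-^{2r+2}$.

Let $\mathcal T$ be a Taylor polynomial in $t$ of the solution with these data. Its coefficients are computed from (\ref{Z1}), so $\mathcal T$ is supported in the support of the data. By (\ref{order}), $t_{j-1}\eta_-^C\le N^{-\epsilon/2}$. We may therefore choose the degree so that $\RR(\mathcal T)$ is negligible on $[0,t_{j-1}]$, and we have $\|\mathcal T\|_X\lesssim\eta_-^C$ there. Put
$$\mathcal B=Z^0+\lambda Z^1+\mathcal T .$$
Then $\mathcal B$ vanishes on the interval $\Gamma=\{\frac32\le y_-\le\frac72\}$, which contains the support of $H_0$.

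\begin{prop}\label{probe}
There are smooth functions $\Pi$ on $[0,1]$, $\tilde\Pi$ on $[0,t_j']$ and $G$ on $[t_j',t_{j-1}]$ with the following properties.
\begin{enumerate}
\item[(a)] $\Pi$ is supported in the strip, and $\|\Pi\|_X\lesssim h\eta^C$. For $t\ge t_{j-1}$ we have $\RR(\Pi)=O(h^2\eta^C+N^{-K})$. The value $\Pi(0)$, which we call the probe of level $j$, does not depend on $\lambda$.
\item[(b)] $\tilde\Pi$ is supported in $3d\le x\le2\eta$, and $\tilde\Pi(0)=\Pi(0)$. The error $\RR(\tilde\Pi)$ is negligible, and $\tilde\Pi-\Pi=O(h^2\eta^C+N^{-K})$.
\item[(c)] $G$ is supported in $\Gamma$, $G(t_j')=0$, and $\|G\|_{\langle\xi\rangle^r}\lesssim N^r$. The function $\hat Z=\mathcal B+H_0+\Pi+G$ satisfies
$$\RR(\hat Z)=O\big(\eta^C(h^2+g_-^3h)+N^{-K}\big)\quad\mbox{on }[t_j',t_{j-1}].$$
\item[(d)] At time $t_{j-1}$, with $\theta_D$ the phase of level $j-1$,
$$G=\big(\lambda\delta_-\psi(y_-)^2e^{i\theta_D},0,0\big)+O(\delta_-N^{-\epsilon/3}).$$
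\end{enumerate}
\end{prop}
{\bf Proof:} In this proof $\theta_a,\theta_b,\theta_D,\zeta$ belong to level $j-1$. Let $\theta_I=-\eta x-\eta^2t$, so that $\theta_D=\theta_I+\theta_a+\theta_b$ by (\ref{res}). We use the coordinates $(z,x)$, in which $\partial_t=\partial_z$ and the original $\partial_x$ becomes $\DD=\partial_x+v^{-1}\partial_z$.

Put $\Lambda=N^3$. Each derivative of $\mathcal B$ costs at most $\Lambda$, and the same will hold for all amplitudes. We write $\tilde O(\eta^{-r})$ for $O(\Lambda^C\eta^{-r})$ in this sense. The choice of $\alpha$ gives $\Lambda^C\le\eta/N$.

{\bf Step 1: construction.} We solve the linearized equation $\LL\Pi=2Q(\mathcal B+H_0,\Pi)$ approximately on the strip. The strip meets the support of $\mathcal B+H_0$ only at times in $[t_j',t_{j-1}]$.

The main term of $\Pi$ is $hfe^{i\theta_I}$, with $f=F$ at $x=\eta$. On such terms $i\partial_t+\partial_x^2$ acts as $-iv\partial_x+\DD^2$. On the support of $\mathcal B$ we add the phase $-\theta_I$ for $u$, and the phases $\pm\theta_I$ for $n_\pm$. On $\Gamma$ we add the phases $\theta_I+r\theta_a+r'\theta_b$ for $u$, except for $\theta_D$. All these additional phases are nonresonant, with divisors $\gtrsim\eta^2$. Indeed, $|\Delta|\sim\eta^4$ for $r\ne r'$, and $|\Delta|\sim|r(r-1)|\eta^2$ for $r=r'\notin\{0,1\}$.

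Starting from $f=F$, we remove the nonresonant errors by division. We remove an error $E$ in the equation for $f$ by a correction $f_1$ with $iv\partial_xf_1=E$ and $f_1=0$ at $x=\eta$. We measure errors in $L^\infty_zL^1_x$ on $|x|\le2\eta$, together with derivatives, and we divide the errors in the wave equations by $\eta$.

The correction $f_1$ is bounded by $\|E\|_{L^1_x}/v$. It creates the error
$$\DD^2f_1=(iv)^{-1}(\partial_x+2v^{-1}\partial_z)E+v^{-2}\partial_z^2f_1 ,$$
and coupling terms supported in a set of length $O(N)$. Hence each round gains the factor $\Lambda^C/\eta$. After finitely many rounds the error is negligible, except for a term with phase $\theta_D$. We denote this part of $2Q(H_0,\Pi)$ by $\mathsf s\,e^{i\theta_D}$.

Two properties follow by induction. First, on $\Gamma$ the $x$-derivatives of all amplitudes cost only $O(1)$, because $\partial_xf_1$ is a local expression. Second, for $x\ge2d$ the function $f$ is a finite sum of bounded multiples of $(x/\eta)^r(\gamma^{-1}\partial_z)^{r'}F$, and it does not depend on $\mathcal B$. This proves (a). The second property also shows that the incoming probe varies on the scales $1/\gamma$ in $t$ and $\eta/\gamma$ in $x$. So steps (i) and (ii) of the previous proof apply, with carrier $-\eta$ in place of $N$, and they give (b).

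Let $\mathcal P=-2\zeta\partial_x+i\partial_x^2$, in the original coordinates. The function $G$ has only a $u$-component, namely
\begin{equation}\label{G}
-ie^{i\theta_D}\int_{t_j'}^te^{(t-t')\mathcal P}\,\mathsf s(t')\,dt' ,
\end{equation}
with the exponential replaced by a Taylor polynomial of high degree. This keeps the support in $\Gamma$. The replacement has a negligible effect, by the first property and $N_-t_{j-1}\le N^{-\epsilon/2}$. As $\mathsf s=O(g_-^2h)$, the remaining errors $Q(H_0,G)$ and $Q(\Pi+G,\Pi+G)$ satisfy the bound in (c).

{\bf Step 2: the phase of the probe.} Let $u$ and $n$ be the components of $\mathcal B$. The amplitude of $e^{i\theta_I}$ in the total wave component of $\Pi/h$ is $\eta^{-2}\bar uf+\tilde O(\eta^{-3})$, by the second order wave equation. Therefore
$$-iv\partial_xf+\DD^2f=\Phi f+\tilde O(\eta^{-3}),\qquad\Phi=n+\eta^{-2}|u|^2 .$$
Off the support of $\mathcal B$ the error is $O(g_-^2\eta^C)$, which can be ignored.

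To the right of $\Gamma$, $\mathcal B$ consists of two pieces of length $O(N)$. These are $Z^0+\lambda Z^1$ and the probe of level $j-1$. Each solves (\ref{Z1}) up to a negligible error. Integrate the wave equations and the local conservation law for the mass over one piece, along $z={\rm const}$. Up to negligible terms this gives
$$\partial_z\!\int n\,dx=\frac1{v^2-1}\,\partial_z\!\int|u|^2dx,\qquad\partial_z\!\int|u|^2dx=-\frac2v\,\partial_z\!\int{\rm Im}(\bar u\,\DD u)\,dx .$$
Hence $\int\Phi\,dx$ is constant in $z$, up to $\tilde O(\eta^{-3})$.

Put $\varphi=v^{-1}\int_x^\eta\Phi\,dx'$ and $\tilde f=e^{i\varphi}f$. Then $\DD\varphi=-\Phi/v+\tilde O(\eta^{-2})$ on the two pieces, and $\DD\varphi=\tilde O(\eta^{-5})$ off them. Moreover,
\begin{equation}\label{ft}
iv\partial_x\tilde f=\DD^2\tilde f-2i(\DD\varphi)\DD\tilde f-i(\DD^2\varphi)\tilde f-(\DD\varphi)^2\tilde f+\tilde O(\eta^{-3}).
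\end{equation}
We insert the bound $\tilde f=\tilde O(1)$ and iterate. This shows that $\partial_x\tilde f$ is $\tilde O(\eta^{-2})$ on the two pieces and $\tilde O(\eta^{-3})$ off them. So $\tilde f=F+\tilde O(\eta^{-2})$ and $\DD\tilde f=v^{-1}F'+\tilde O(\eta^{-2})$.

Now integrate (\ref{ft}) from a point $x\in\Gamma$ to $\eta$. Up to $\tilde O(\eta^{-3})$, the four terms on the right contribute
$$v^{-2}(\eta-x)F'',\qquad2iv^{-2}F'\!\int\Phi,\qquad0,\qquad-v^{-2}F\,\mathcal E(z),$$
where $\mathcal E(z)=\int n^2dx$ is taken over the two pieces. For the third term we used $\int\DD^2\varphi=[\DD\varphi]+v^{-1}\partial_z\int\DD\varphi$ and the near constancy of $\int\Phi$. Thus, on $\Gamma$,
\begin{equation}\label{f}
f=e^{-i\varphi_0}\big(F+c_1F'+c_2(x)F''-iv^{-3}\mathcal EF\big)+\tilde O(\eta^{-4}).
\end{equation}
Here $\varphi_0$ and $c_1$ are constants, $c_2$ is affine, and all three are $\tilde O(\eta^{-1})$.

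The line $z={\rm const}$ crosses $x=d$ at the time $z-\frac1{2\gamma}$, and it crosses the whole piece within a time $O(N/\eta)$. The lower probe contributes at most $1$ to $\mathcal E$. So Proposition \ref{amp}(c) gives
\begin{equation}\label{E}
\int\mathcal EF\,dz=\Theta\big(\lambda+O(N^{-1/7})\big).
\end{equation}

{\bf Step 3: the gate.} Let $\psi_\pm=\psi(y_-\mp t/L_-)$. The divisors of $\theta_I+\theta_a$ and $\theta_I+\theta_b$ are both $-\frac14\eta^4(1+O(\eta^{-1}))$. We compute these two amplitudes by two divisions, and multiply each by the other half of the gate. This gives
$$\mathsf s=g_-^2h\eta^{-4}\big(cf+c'\DD f+\tilde O(\eta^{-4})\big).$$
Here $c=-8\psi_+\psi_-+O(\eta^{-1})$ and $c'=O(\eta^{-2})$, and all their derivatives in $(t,x)$ are bounded. By (\ref{f}),
$$\mathsf s=g_-^2h\eta^{-4}\Big(\sum_{r\le2}\tilde c_r(t,x)F^{(r)}(z)+i\eta^{-3}\psi_+\psi_-\mathcal EF+\tilde O(\eta^{-4})\Big),$$
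where all derivatives of the $\tilde c_r$ are bounded.

We insert this in (\ref{G}) at $t=t_{j-1}$, using the unitary exponential. In the sum we write $F=(\gamma^{-1}\partial_z)^M\tilde F$ and integrate by parts $M$ times in $t'$. There are no boundary terms. Each step gains $N_-/\gamma\le N^{-\epsilon/2}$, so for large $M$ the sum contributes $O(g_-^2h\eta^{-9})$. The last term contributes $O(g_-^2h\eta^{-7}N^{-1})$.

In the middle term we replace $e^{(t-t')\mathcal P}$ by $1$ and $\psi_\pm$ by $\psi(y_-)$. The relative error is $O(N_-^Ct_{j-1})$, up to a power of $\log N$. What remains is
$$g_-^2h\eta^{-7}\psi(y_-)^2e^{i\theta_D}\int\mathcal EF\,dz .$$
By (\ref{E}) and the definition of $h$, this proves (d). \hfill$\Box$

\section{Proof of Theorem \ref{main}}
Let $S^{J,\lambda}$ be the smooth solution of (\ref{Z1}) whose data are the sum of the pumps, gates and probes of the levels $j\le J$, plus $\lambda$ times the seed of level $J$.

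The pump of level $j$ has norm $\lesssim N_j^{k+\frac1p-\frac12+\epsilon}\log N_j$ in $\widehat{H^{k,p}}$, and the exponent is negative. The gates, probes and seeds have norms $\lesssim N_j^{-1}$ in the data space, since $\beta_1$ and $\beta_2$ are large. So both sequences of data converge to the same limit, whose norm is small when $N_1$ is large. The limit is a locally finite sum, hence $C^\infty$.

On $[0,t_j']$ we put
$$Z_j=Z^0+\lambda Z^1+\mathcal T+H_0+\tilde\Pi ,$$
omitting the last three terms for $j=1$. Its error is negligible, because the supports do not interact. Both $Z_j$ and $\hat Z_j$ satisfy the hypothesis of Proposition \ref{growth}, by Proposition \ref{amp}(b) and (\ref{order}).

We say that a smooth $S$ on $[t_j,1]$ has \emph{property} $(H_j)$ if
$$\|\RR(S)\|_{\NN([t_j,1])}\le\eta_{j+2}^{-1},\qquad\|S(t_j)-\hat Z_{j+1}(t_j)\|\le\delta_j\eta_{j+1}^{-C_1}.$$

\begin{lemma}\label{step}
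Let $S$ have property $(H_j)$. Then $S=O(N_{j+1}^{C_0})$, and there is a smooth $V$, supported in $x\ge d_{j+1}/3$, such that
\begin{equation}\label{close}
S-V=Z_j+O(N_{j+1}^{-\epsilon/4})\quad\mbox{on }[t_j,t_j'].
\end{equation}
If $j\ge2$, then $\|S-V-\hat Z_j\|\le\delta_{j-1}\eta_j^{-C_1}$ on $[t_j',t_{j-1}]$, and $S-V$ has property $(H_{j-1})$. The statements about $S-V$ also hold for $S=S^{J,\lambda}$ and $j=J$, with $V=0$ and with $t_J$ replaced by $0$.
\end{lemma}
{\bf Proof:} {\bf Step 1: removal of level $j+1$.} Let $Y_1=(\mathcal B_{j+1}+G_{j+1})(t_j)$. The difference $S(t_j)-Y_1$ consists of the gate of level $j$, the outgoing probe and the error in $(H_j)$. Its norm is $\lesssim g\eta_+^C$.

We apply Proposition \ref{remove} to $S$ on $[t_j,1]$, with the parameters of level $j+1$, $K_0=\beta_2+C_1$ and $\mu\sim g\eta_+^C$. It gives the bound for $S$, and a function $V$ with
\begin{equation}\label{force}
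\|\RR(S-V)\|_{\NN([t_j,1])}\lesssim g\eta_+^C\le\eta_+^{-2}.
\end{equation}

{\bf Step 2: amplification.} The bound (\ref{force}) is much larger than the seed, so we need a finer argument on $[t_j,t_j']$. Let $Z=Z_j$ and $\Psi=H_j+\Pi_{j+1}$, and put $Y=S-\Psi$. Let $V'$ be the function that Proposition \ref{remove} assigns to $Y$, and put $w=Y-V'-Z$.

Since $H_j$ is still a free wave at time $t_j$, we have $\|Y(t_j)-Y_1\|\le\delta\eta_+^{-C_1}$. Hence, at time $t_j$,
$$w=\mathcal T_{j+1}+G_{j+1}-Z+O(\delta\eta_+^{-C_1}).$$
The functions $\mathcal T_{j+1}$ and $Z-\lambda Z^1$ have the same data and negligible errors. They are $O(\eta^C)$, and $t_j\eta^C\ll1$. By (\ref{stab}) their difference at time $t_j$ is negligible. Next, $Z^1(t_j)$ and $(\delta\psi(y)^2e^{i\theta_D},0,0)$ differ by $O(\delta N^Ct_j)$. So Proposition \ref{probe}(d) gives
\begin{equation}\label{w0}
\|w(t_j)\|\lesssim\delta N_+^{-\epsilon/3}.
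\end{equation}

The supports of $V'$ and $\Psi$ are disjoint. Therefore
$$\RR(Y)=\RR(S)+2Q(w,\Psi)+\RR(Z)-\RR(Z+\Psi).$$
The probe $\Pi_{j+1}$ has left the support of $Z+H_j$. So $\RR(Z+\Psi)$ equals $\RR(\Pi_{j+1})-2\lambda Q(Z^1,H_j)$, up to a negligible term.

Divide $[t_j,t_j']$ into intervals $I_i=[\tau_i,\tau_{i+1}]$ of length $1/\gamma$, the last one possibly shorter. Let
$$x_i=\max_{r\le i}e^{-\gamma\tau_r}\|w\|_{X(I_r)} .$$
By Proposition \ref{amp}(b), Proposition \ref{probe}(a), (\ref{order}) and (\ref{h}), we may apply Proposition \ref{remove} to $Y$ on $[t_j,\tau_{i+1}]$ with
$$\mu\sim e^{\gamma\tau_i}\big(g\eta_+^Cx_i+\delta\eta_+^{-C_1}\big),$$
as long as the norms of $w$ are at most $1$. It bounds $\RR(Z+w)=\RR(Y-V')$ in $\NN(I_i)$ by $\eta_+^{C_0}\mu$. Proposition \ref{growth} now yields
$$x_i\lesssim N^3\big(\|w(t_j)\|+g\eta_+^{C}x_i+\delta\eta_+^{-1}\big).$$
We absorb the middle term, which is possible because $\beta_1$ is large. By (\ref{w0}), $x_i\lesssim N^3\delta N_+^{-\epsilon/3}$. Since $\delta e^{\gamma t}\le1$, we conclude that $w=O(N_+^{-\epsilon/4})$. This also closes the continuity argument for the smallness of $w$.

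Finally, $\Psi=O(g\eta_+^C)$, and Proposition \ref{remove} gives
$$V-V'=\chi_{d_+}P_{\le R}\Psi+O(\eta_+^{-1})=O(\eta_+^{-1}).$$
As $S-V=Z+w+\Psi+V'-V$, this proves (\ref{close}).

{\bf Step 3: transmission.} By (\ref{close}) and Proposition \ref{probe}(b),
$$\|(S-V-\hat Z_j)(t_j')\|\lesssim N_+^{-\epsilon/4}+h^2\eta^C+N^{-K}.$$
We apply Proposition \ref{growth} to $S-V$ and $\hat Z_j$ on $[t_j',t_{j-1}]$. On this interval the exponential factor is only a power of $\log N$. The errors are bounded by (\ref{force}) and Proposition \ref{probe}(c). By (\ref{order}) and (\ref{h}), the result is at most $\delta_-\eta^{-C_1}$. Together with (\ref{force}), this is property $(H_{j-1})$.

For $j=J$ we omit Step 1, and take $V=V'=0$ and $\Psi=H_J$. Then $w(0)=0$, and the rest of the argument is unchanged. \hfill$\Box$

\medskip
We apply the lemma for $j=J,J-1,\dots,1$, with the same $\lambda$ at every level. All subtracted functions vanish for $x<d_2/3$. So on this half-line, for $t\in[t_1,t_1']$ and uniformly in $J$,
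$$S^{J,\lambda}=Z_1^0+\lambda Z_1^1+O(N_2^{-\epsilon/4}).$$
Let $\phi$ be the $u$-component of $Z^1_1$, multiplied by a nonnegative time cutoff adapted to $(t_1'-1/\gamma_1,t_1')$. Proposition \ref{amp}(c) gives
$${\rm Re}\iint(u^{J,1}-u^{J,0})\bar\phi\,dx\,dt\ge N_1^{-3}-O(N_2^{-\epsilon/4})\ge\tfrac12N_1^{-3}$$
for all $J$. This proves the first statement.

For the second statement, fix a compact set and choose $j$ so that it lies in $|x|<d_{j+1}/4$. Let $J>j$. For $t\ge t_j$, the solution $S^{J,\lambda}$ agrees on this set with a function that has property $(H_j)$. It is therefore bounded there by $O(N_{j+1}^{C_0})$ in $H^1\times H^{1/2}\times H^{1/2}$.

Every earlier time lies in the active interval of some level $i$ with $j<i\le J$. At such a time Lemma \ref{step} shows that $S^{J,\lambda}=\mathcal T_i+O(1)$ on the compact set. There $\mathcal T_i$ is a Taylor polynomial of fixed degree, built only from the levels up to $j$. So it is bounded independently of $i$.

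Hence both sequences are bounded in $L^\infty((0,1),H^1_{loc}\times H^{1/2}_{loc}\times H^{1/2}_{loc})$. The equations make them equicontinuous in time in a weaker local norm. A subsequence of each converges in $C^0([0,1],L^2_{loc})$, which suffices to pass to the limit in the nonlinear terms. The two limits solve (\ref{Z}) with the same data, and they are different by the first statement. \hfill$\Box$

\end{document}
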